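\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[all,cmtip]{xy}

\newcommand{\rarrow}{\longrightarrow}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\sA}{\mathsf A}
\newcommand{\sB}{\mathsf B}
\newcommand{\sC}{\mathsf C}
\newcommand{\sD}{\mathsf D}
\newcommand{\sE}{\mathsf E}
\newcommand{\sK}{\mathsf K}
\newcommand{\sL}{\mathsf L}
\newcommand{\sS}{\mathsf S}
\newcommand{\Fun}{\mathsf{Fun}}
\newcommand{\id}{\mathrm{id}}

\theoremstyle{plain}
\newtheorem*{mainthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Limits of accessible categories via Skolem functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fix infinite cardinals $\lambda<\kappa$ with $\kappa$ regular.
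A theorem of Ulmer and Positselski says that inserters, equifiers, and
$\kappa$-small diagram categories formed from $\kappa$-accessible
categories with colimits of $\lambda$-indexed chains are
$\kappa$-accessible, and that their $\kappa$-presentable objects are
detected on the underlying objects. We give a short proof.
The structure carried by a $\kappa$-directed colimit is recorded by one
binary operation on the indexing poset. It then descends, compatibly
with inclusions, to the partial colimits over subsets closed under this
operation. The argument needs no canonical diagrams and no transfinite
construction of morphisms. The results on pseudopullbacks, lax and oplax
limits, and weighted pseudolimits follow.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}
\setcounter{subsection}{-1}

\subsection{{}}\label{question}
A set with a self-map is the union of its countable invariant subsets,
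because the closure of a countable subset under the map is countable.
Now replace the set by an object $K$ of an abstract category, given as
a directed colimit of small objects $K_i$, and replace the self-map by
a morphism $F(K)\rarrow G(K)$. The object $K$ has no elements, and
the morphisms $K_i\rarrow K$ need not be monomorphisms.
Can one still argue by taking closures?

\subsection{{}}
We show that one can, and obtain in this way a short proof of the main
results of Positselski's paper~\cite[Theorems~3.1, 4.1, and~6.1]{Pos}.

\begin{mainthm}
Let $\lambda<\kappa$ be infinite cardinals with $\kappa$ regular, and
let\/ $\sK$ be a $\kappa$-accessible category with colimits of
$\lambda$-indexed chains. Let\/ $\sL$ be a category with
$\kappa$-directed colimits, and let $F,G\colon\sK\rarrow\sL$ preserve
such colimits. Suppose that $F$ also preserves colimits of
$\lambda$-indexed chains and $\kappa$-presentable objects.
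Then the following categories are $\kappa$-accessible:
\begin{itemize}
\item[(a)] the equifier of any two natural transformations
$F\rightrightarrows G$;
\item[(b)] the inserter of $F$ and $G$;
\item[(c)] the functor category\/ $\Fun(\sC,\sK)$, for any
$\kappa$-small category\/ $\sC$.
\end{itemize}
In each case, an object is $\kappa$-presentable if and only if all its
underlying objects are $\kappa$-presentable in\/ $\sK$.
\end{mainthm}

These are Theorems~\ref{equifier-thm}, \ref{inserter-thm},
and~\ref{diagram-thm} below. The statements in~\cite{Pos} also ask that
$\sL$ be $\kappa$-accessible with colimits of $\lambda$-indexed chains
and that $G$ preserve the latter colimits. These conditions play no
essential role there either. What we offer as new is the proof.

\subsection{{}}
According to the history given in~\cite{Pos}, the theorem originates in
Ulmer's preprint~\cite[Theorem~3.8, Corollary~3.9, and
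Remark~3.11(II)]{Ulm}, which we quote at second hand.
Makkai and Par\'e~\cite[Theorem~5.1.6]{MP} proved that limits of
accessible categories are accessible, without control of the cardinal.
Part~(c) was asserted without the hypothesis on chains
in~\cite[Lemma~5.1]{Mak}. Henry~\cite[Theorems~1.2 and~1.3]{Hen} refuted
that assertion and proved the locally presentable case.
Pseudopullbacks were treated in~\cite[Proposition~3.1]{CR}
and~\cite[Theorem~2.2]{RR}. Versions for $\infty$-categories are
developed in~\cite[\S\S9.4.3--9.4.5]{Lur}, starting with oriented fiber
products and passing to homotopy fiber products and then to diagrams.
The present note concerns ordinary categories only.

\subsection{{}}\label{old-proof}
The difficulty lies in part~(b). The proof in~\cite{Pos} starts from
an object $(K,\phi)$ of the inserter and has three main steps.
First, a transfinite recursion produces a chain of small objects
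$T_\alpha$ over $K$ together with morphisms
$F(T_\alpha)\rarrow G(T_{\alpha+1})$, each compatible with all
the earlier ones and with a prescribed initial
morphism~\cite[Lemma~4.5]{Pos}. The colimit is one small approximation
to $(K,\phi)$. Second, the category of all small approximations is shown
to be $\kappa$-filtered~\cite[Proposition~4.3]{Pos}. Third, it is shown
to be cofinal in the canonical diagram
of~$K$~\cite[Proposition~4.4]{Pos}.

The last two steps invoke the recursion four times, each time after
a separate preparation. They are needed because different runs of
the recursion make unrelated choices, and the forgetful functor to $\sK$
is not full. The same kind of recursion appears for $\kappa=\lambda^+$
in~\cite[Propositions~3.6 and~3.7]{CR}, where the last two steps are not
written out.

\subsection{{}}
Our proof makes all the choices in advance and takes closures in the set
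of \emph{indices}. Write $K=\varinjlim_{i\in I}K_i$. For every $i$, lift
$F(K_i)\rarrow G(K)$ to some stage of the diagram $G(K_l)$, with no
regard to compatibility. For every pair $i<j$, record a stage $s(i,j)$
at which the two lifts agree. If a subset $J\subset I$ is closed
under~$s$ and has a cofinal $\lambda$-indexed chain, the lifts define
a morphism $F(K_J)\rarrow G(K_J)$, where $K_J=\varinjlim_{i\in J}K_i$.
The same lifts serve for all $J$, so these morphisms are compatible with
inclusions of subsets.

This exhibits $(K,\phi)$ directly as a colimit over a poset of subsets
of~$I$. The second and third steps of Section~\ref{old-proof} disappear.
The first is replaced by the closure of a subset under an operation, as
in Section~\ref{question}. The whole argument consists of
Lemma~\ref{closed-lemma} and Proposition~\ref{inserter-prop}, and
the same lemma settles the equifier.

\subsection{{}}
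The ingredients are classical. Regrouping a directed colimit along small
directed subsets of its indexing poset is the standard way to raise
the index of accessibility~\cite[\S2.3]{MP}, \cite[Theorem~2.11]{AR}.
Closing a set under functions that pick witnesses is Skolem's method.
The principle that a morphism between limits of large systems restricts
to a closed cofinal set of indices is known in topology as Shchepin's
spectral theorem~\cite{Shch}; a form for direct systems of countable
abelian groups is stated in~\cite{Dr}. Proposition~\ref{inserter-prop}
can be read as a spectral theorem for accessible categories.
In a related spirit, Cox, Kamsma, and Rosick\'y~\cite{CKR} study
cellular generation in locally presentable categories by restricting
morphisms to partially elementary subuniverses of the universe of sets.

The routine parts of this note follow the usual lines, as in~\cite{Pos}.
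These are the treatment of products, the check that the expected objects
are $\kappa$-presentable, and the reduction of other limits to products,
inserters, and equifiers (cf.~\cite{Kel}). We include them so that no
result of~\cite{Pos} has to be assumed.

\section{Preliminaries}

Throughout, $\kappa$ is a regular cardinal and $\lambda<\kappa$ is
an infinite cardinal, possibly singular. Categories are locally small.
A category is \emph{$\kappa$-small} if it has fewer than $\kappa$
morphisms. A poset is \emph{$\kappa$-directed} if each of its subsets of
cardinality less than $\kappa$ has an upper bound.
A \emph{$\lambda$-indexed chain} is a diagram indexed by the ordered
set~$\lambda$.

Suppose that $\sK$ has $\kappa$-directed colimits. An object $S$ is
\emph{$\kappa$-presentable} if $\Hom_\sK(S,-)$ preserves them.
Explicitly, every morphism from $S$ to a $\kappa$-directed colimit
$\varinjlim_iM_i$ lifts to some $M_i$, and any two lifts $S\rarrow M_i$
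and $S\rarrow M_j$ of the same morphism become equal in some $M_l$ with
$l\ge i,j$. Such objects form a full subcategory $\sK_{<\kappa}$.
The category $\sK$ is \emph{$\kappa$-accessible} if all its objects are
$\kappa$-directed colimits of objects from a fixed set of
$\kappa$-presentable objects.

We take only the following textbook facts for granted.
\begin{itemize}
\item[(A)] In the category of sets, $\kappa$-directed colimits commute
with $\kappa$-small limits~\cite[Proposition~1.59]{AR}.
\item[(B)] The subcategory $\sK_{<\kappa}$ is closed under retracts and
under the $\kappa$-small colimits that exist in $\sK$. If $\sK$ is
$\kappa$-accessible, then $\sK_{<\kappa}$ is essentially
small~\cite[Proposition~1.16 and Remark~2.2(4)]{AR}.
\item[(C)] Let $c\colon J'\rarrow J$ be a nondecreasing map from
a directed poset to a poset. Suppose that $c$ is \emph{cofinal}, that is,
every element of $J$ is bounded above by a value of~$c$. Then, for every
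$J$-indexed diagram, restriction along $c$ is a bijection on cocones, and
it matches colimit cocones with colimit cocones~\cite[Section~0.11]{AR}.
\end{itemize}

\begin{lem}\label{recognition}
Let\/ $\sE$ be a category with $\kappa$-directed colimits, and let\/
$\sS\subset\sE_{<\kappa}$ be an essentially small full subcategory
closed under retracts. If every object of\/ $\sE$ is a $\kappa$-directed
colimit of objects of\/ $\sS$, then\/ $\sE$ is $\kappa$-accessible and\/
$\sE_{<\kappa}=\sS$.
\end{lem}

\begin{proof}
Accessibility holds by definition. If $E=\varinjlim_iS_i$ is such
a colimit and $E$ is $\kappa$-presentable, then $\id_E$ lifts to some
$S_i\in\sS$. So $E$ is a retract of~$S_i$.
\end{proof}

We call a functor between categories with $\kappa$-directed colimits
\emph{admissible} if it preserves $\kappa$-directed colimits, colimits
of $\lambda$-indexed chains, and $\kappa$-presentable objects.

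\section{Closed Subsets}\label{closed-secn}

Let $\sK$ be a $\kappa$-accessible category with colimits of
$\lambda$-indexed chains, and let $K\in\sK$. Choose a presentation
$K=\varinjlim_{i\in I}K_i$, where $I$ is a $\kappa$-directed poset and
$K_i\in\sK_{<\kappa}$. Write $u_{ij}\colon K_i\rarrow K_j$ and
$u_i\colon K_i\rarrow K$ for the structure morphisms.

Let $s\colon I\times I\rarrow I$ be an arbitrary map of sets. Denote by
$P_s$ the poset, ordered by inclusion, of all subsets $J\subset I$ such
that
\begin{itemize}
\item $|J|<\kappa$ and $s(J\times J)\subset J$;
\item there is a nondecreasing cofinal map $\lambda\rarrow J$.
\end{itemize}
For $J\in P_s$, fact~(C) shows that the colimit
$$
 K_J=\varinjlim\nolimits_{i\in J}K_i
$$
exists and \emph{is preserved by every admissible functor}, since it can
be computed along a $\lambda$-indexed chain. By~(B), the object $K_J$ is
$\kappa$-presentable. Let $u_{iJ}\colon K_i\rarrow K_J$ be
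the coprojections. Define $u_{JJ'}\colon K_J\rarrow K_{J'}$ for
$J\subset J'$, and $u_J\colon K_J\rarrow K$, by the rules
$u_{JJ'}u_{iJ}=u_{iJ'}$ and $u_Ju_{iJ}=u_i$. We obtain a diagram indexed
by $P_s$ and a cocone on it.

\begin{lem}\label{closed-lemma}
For every map $s$, the poset $P_s$ is $\kappa$-directed, and
the morphisms $u_J$ exhibit $K$ as\/ $\varinjlim_{J\in P_s}K_J$.
\end{lem}

\begin{proof}
We claim that any subset $X\subset I$ with $|X|<\kappa$ is contained in
a member of~$P_s$. Define subsets $X_\alpha\subset I$ for
$\alpha\le\lambda$ by starting from $X_0=X$, taking unions at limit
ordinals, and putting
$$
 X_{\alpha+1}=X_\alpha\cup s(X_\alpha\times X_\alpha)\cup\{j_\alpha\},
$$
where $j_\alpha$ is an upper bound of $X_\alpha$ in~$I$.
As $\kappa$ is regular and $\lambda<\kappa$, these sets keep cardinality
less than $\kappa$, so the upper bounds exist. The set
$X_\lambda=\bigcup_{\alpha<\lambda}X_\alpha$ is closed under~$s$, and
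$\alpha\mapsto j_\alpha$ is a nondecreasing cofinal map
$\lambda\rarrow X_\lambda$. This proves the claim. Taking for $X$
the union of fewer than $\kappa$ members of $P_s$, we see that $P_s$ is
$\kappa$-directed.

Let $(g_J\colon K_J\rarrow M)_{J\in P_s}$ be a cocone. Each $i\in I$
belongs to some $J\in P_s$, and $g_i=g_Ju_{iJ}$ does not depend on
the choice of $J$, since $P_s$ is directed. The $g_i$ form a cocone,
since any two indices belong to a common~$J$. A morphism
$g\colon K\rarrow M$ satisfies $gu_J=g_J$ for all $J$ if and only if
$gu_i=g_i$ for all~$i$, and there is exactly one such morphism.
\end{proof}

\section{Product}

The next proposition is only needed in order to handle many objects,
operations, or equations at once.

\begin{prop}\label{product-prop}
Let\/ $\sK=\prod_{x\in X}\sK_x$, where $|X|<\kappa$ and all\/ $\sK_x$
have $\kappa$-directed colimits. Every object of\/ $\sK$ with
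$\kappa$-presentable components is $\kappa$-presentable. If all\/
$\sK_x$ are $\kappa$-accessible, then\/ $\sK$ is $\kappa$-accessible and
has no other $\kappa$-presentable objects.
\end{prop}

\begin{proof}
In $\sK$, the $\kappa$-directed colimits are computed componentwise, and
$\Hom_\sK(S,M)=\prod_x\Hom_{\sK_x}(S_x,M_x)$. So the first assertion
follows from~(A). For the second, write each component of an object $K$
as a $\kappa$-directed colimit $K_x=\varinjlim_{i\in I_x}K_{x,i}$ of
$\kappa$-presentable objects. The poset $I=\prod_xI_x$ is
$\kappa$-directed, and its projections are cofinal. By~(C), $K$ is
the colimit of the objects $(K_{x,i_x})_{x\in X}$ over $(i_x)\in I$.
Lemma~\ref{recognition} now applies, in view of~(B).
\end{proof}

\section{Equifier}\label{equifier-secn}

In this section and the next, $\sK$ is a $\kappa$-accessible category
with colimits of $\lambda$-indexed chains, and $\sL$ is a category with
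$\kappa$-directed colimits. We fix an admissible functor
$F\colon\sK\rarrow\sL$ and a functor $G\colon\sK\rarrow\sL$ preserving
$\kappa$-directed colimits.

The \emph{equifier} of two natural transformations
$\phi,\psi\colon F\rarrow G$ is the full subcategory
$\sE=\{K\in\sK\mid\phi_K=\psi_K\}$.

\begin{thm}\label{equifier-thm}
The equifier\/ $\sE$ is closed in\/ $\sK$ under $\kappa$-directed
colimits and colimits of $\lambda$-indexed chains. It is
$\kappa$-accessible, with\/ $\sE_{<\kappa}=\sE\cap\sK_{<\kappa}$.
\end{thm}

The main point is the following, stated in the notation of
Section~\ref{closed-secn}.

\begin{prop}\label{equifier-prop}
If $K\in\sE$, then there is a map $s\colon I\times I\rarrow I$ such that
$K_J\in\sE$ for all $J\in P_s$.
\end{prop}

\begin{proof}
By naturality, $\phi_{K_i}$ and $\psi_{K_i}$ are lifts of the same
morphism from the $\kappa$-presentable object $F(K_i)$ to
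$G(K)=\varinjlim_lG(K_l)$. Choose $a(i)\ge i$ with
$G(u_{i,a(i)})\phi_{K_i}=G(u_{i,a(i)})\psi_{K_i}$, and put
$s(i,j)=a(i)$. If $i\in J\in P_s$, then $a(i)\in J$. Hence $u_{iJ}$
factors through $u_{i,a(i)}$, and
$$
 \phi_{K_J}F(u_{iJ})=G(u_{iJ})\phi_{K_i}
 =G(u_{iJ})\psi_{K_i}=\psi_{K_J}F(u_{iJ}).
$$
The morphisms $F(u_{iJ})$, $i\in J$, form a colimit cocone, so
$\phi_{K_J}=\psi_{K_J}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{equifier-thm}]
Let $(v_d\colon M_d\rarrow M)$ be a colimit cocone in $\sK$ preserved
by~$F$, with all $M_d\in\sE$. Naturality gives
$\phi_MF(v_d)=\psi_MF(v_d)$ for all~$d$, so $M\in\sE$. This proves
the first assertion, which implies
$\sE\cap\sK_{<\kappa}\subset\sE_{<\kappa}$.
By Proposition~\ref{equifier-prop} and Lemma~\ref{closed-lemma}, every
object of $\sE$ is a $\kappa$-directed colimit of objects of
$\sE\cap\sK_{<\kappa}$. We conclude by~(B) and Lemma~\ref{recognition}.
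\end{proof}

\section{Inserter}

Keep $\sK$, $\sL$, $F$, and $G$ as in Section~\ref{equifier-secn}.
Now $\sE$ denotes the \emph{inserter} of $F$ and~$G$. Its objects are
the pairs $(K,\phi)$ with $K\in\sK$ and $\phi\colon F(K)\rarrow G(K)$.
A morphism $(K,\phi)\rarrow(M,\mu)$ is a morphism $g\colon K\rarrow M$
with $\mu F(g)=G(g)\phi$.

\begin{thm}\label{inserter-thm}
The inserter\/ $\sE$ is a $\kappa$-accessible category with colimits of
$\lambda$-indexed chains, and the forgetful functor\/ $\sE\rarrow\sK$ is
admissible. A pair $(S,\sigma)$ is $\kappa$-presentable in\/ $\sE$ if
and only if $S\in\sK_{<\kappa}$.
\end{thm}

The counterpart of Proposition~\ref{equifier-prop} uses both arguments
of the map~$s$.

\begin{prop}\label{inserter-prop}
If $(K,\phi)\in\sE$, then there are a map $s\colon I\times I\rarrow I$
and morphisms $\phi_J\colon F(K_J)\rarrow G(K_J)$, $J\in P_s$, for which
all
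$$
 u_{JJ'}\colon(K_J,\phi_J)\rarrow(K_{J'},\phi_{J'})
 \quad\text{and}\quad
 u_J\colon(K_J,\phi_J)\rarrow(K,\phi)
$$
are morphisms in\/ $\sE$.
\end{prop}

\begin{proof}
The objects $F(K_i)$ are $\kappa$-presentable, and
$G(K)=\varinjlim_lG(K_l)$. So for each $i\in I$ we can choose
$a(i)\in I$ and $f_i\colon F(K_i)\rarrow G(K_{a(i)})$ with
\begin{equation}\label{lift}
 G(u_{a(i)})f_i=\phi F(u_i).
\end{equation}
For $i<j$, both $f_i$ and $f_jF(u_{ij})$ are lifts of $\phi F(u_i)$.
So we can choose $s(i,j)\ge a(i),a(j)$ with
\begin{equation}\label{agree}
 G(u_{a(i),s(i,j)})f_i=G(u_{a(j),s(i,j)})f_jF(u_{ij}).
\end{equation}
For all other pairs $(i,j)$, put $s(i,j)=a(i)$. In particular
$s(i,i)=a(i)$, so every $J\in P_s$ is closed under~$a$.

Let $J\in P_s$. The morphisms
$G(u_{a(i),J})f_i\colon F(K_i)\rarrow G(K_J)$, $i\in J$, form a cocone:
for $i<j$ in $J$ we have $s(i,j)\in J$, and we can compose~\eqref{agree}
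with $G(u_{s(i,j),J})$. Since $F(K_J)=\varinjlim_{i\in J}F(K_i)$, there
is a unique morphism $\phi_J$ with
\begin{equation}\label{define}
 \phi_JF(u_{iJ})=G(u_{a(i),J})f_i\qquad\text{for all }i\in J.
\end{equation}
This is the left square of the diagram
$$
 \xymatrix{
  F(K_i)\ar[r]\ar[d]_{f_i} & F(K_J)\ar[r]\ar@{-->}[d]^{\phi_J}
  & F(K_{J'})\ar[r]\ar@{-->}[d]^{\phi_{J'}} & F(K)\ar[d]^{\phi}\\
  G(K_{a(i)})\ar[r] & G(K_J)\ar[r] & G(K_{J'})\ar[r] & G(K)
 }
$$
For $i\in J\subset J'$, equations \eqref{define} and~\eqref{lift} give
\begin{gather*}
 G(u_{JJ'})\phi_JF(u_{iJ})=G(u_{a(i),J'})f_i
   =\phi_{J'}F(u_{JJ'})F(u_{iJ}),\\
 G(u_J)\phi_JF(u_{iJ})=G(u_{a(i)})f_i=\phi F(u_J)F(u_{iJ}).
\end{gather*}
Cancelling the colimit cocone $(F(u_{iJ}))_{i\in J}$, we get
$G(u_{JJ'})\phi_J=\phi_{J'}F(u_{JJ'})$ and $G(u_J)\phi_J=\phi F(u_J)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{inserter-thm}]
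Let $(M_d,\mu_d)$ be a diagram in $\sE$, and let
$(v_d\colon M_d\rarrow M)$ be a colimit cocone in $\sK$ preserved
by~$F$. There is a unique $\mu\colon F(M)\rarrow G(M)$ with
$\mu F(v_d)=G(v_d)\mu_d$ for all~$d$. A morphism $g\colon M\rarrow N$
is a morphism $(M,\mu)\rarrow(N,\nu)$ as soon as all $gv_d$ are
morphisms in $\sE$, as one sees by composing with the $F(v_d)$.
Thus $(M,\mu)$ is the colimit in~$\sE$. In other words, the forgetful
functor creates $\kappa$-directed colimits and colimits of
$\lambda$-indexed chains.

Let $\sS\subset\sE$ consist of the pairs $(S,\sigma)$ with
$S\in\sK_{<\kappa}$. By~(B), it is essentially small and closed under
retracts. For such a pair, $\Hom_\sE((S,\sigma),(M,\mu))$ is
the equalizer of the maps
$$
 \Hom_\sK(S,M)\rightrightarrows\Hom_\sL(F(S),G(M)),
 \qquad g\mapsto\mu F(g),\quad g\mapsto G(g)\sigma.
$$
These maps are natural in $(M,\mu)$, and both their source and their
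target preserve $\kappa$-directed colimits in $(M,\mu)$.
So $\sS\subset\sE_{<\kappa}$ by~(A).

By Proposition~\ref{inserter-prop}, Lemma~\ref{closed-lemma}, and
the first paragraph, every object $(K,\phi)$ is the $\kappa$-directed
colimit of the objects $(K_J,\phi_J)\in\sS$.
Lemma~\ref{recognition} finishes the proof.
\end{proof}

\begin{rem}
The members of $P_s$ are required to \emph{have} a cofinal chain, but
not to \emph{be} chains. The former is enough for $K_J$ to exist, and it
leaves room to include any two members in a third. This is why
the approximations can be compared by inclusion alone.

The closure argument needs $\kappa$ to be uncountable, and so does
the theorem. The natural numbers with the successor map have no periodic
point, so they receive no morphism from a nonempty finite set with
a self-map.
\end{rem}

\section{Operations and Equations}

All the remaining results are instances of one formal corollary, whose
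setting is essentially that of Ulmer's bialgebras~\cite{Ulm}.

Let $(\sK_x)_{x\in X}$ be $\kappa$-accessible categories with colimits
of $\lambda$-indexed chains, and put $\sK=\prod_x\sK_x$. Let $T$ and $R$
be disjoint sets. For each $t\in T\cup R$, let
$F_t,G_t\colon\sK\rarrow\sL_t$ be functors to a category with
$\kappa$-directed colimits. We call $F_t$ the \emph{source} and $G_t$
the \emph{target} of~$t$.

Let $\sD$ be the category of objects $K\in\sK$ equipped with
\emph{operations} $\phi_t\colon F_t(K)\rarrow G_t(K)$, $t\in T$.
Its morphisms are the morphisms of $\sK$ commuting with the operations.
Let $U\colon\sD\rarrow\sK$ be the forgetful functor. For each $r\in R$,
let $\alpha_r,\beta_r\colon F_rU\rarrow G_rU$ be natural
transformations. Denote by $\sE\subset\sD$ the full subcategory defined
by the \emph{equations} $\alpha_r=\beta_r$, $r\in R$.

\begin{cor}\label{general-cor}
Suppose that $X$, $T$, and $R$ have cardinality less than $\kappa$, that
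all sources are admissible, and that all targets preserve
$\kappa$-directed colimits. Then\/ $\sE$ is a $\kappa$-accessible
category with colimits of $\lambda$-indexed chains, and
the projections\/ $\sE\rarrow\sK_x$ are admissible. An object of\/ $\sE$
is $\kappa$-presentable if and only if all its projections are.
\end{cor}

\begin{proof}
By Proposition~\ref{product-prop}, the category $\sK$ is
$\kappa$-accessible and $\sK_{<\kappa}=\prod_x(\sK_x)_{<\kappa}$.
It has colimits of $\lambda$-indexed chains, computed componentwise.
By the same proposition, a family of fewer than $\kappa$ admissible
functors defines an admissible functor to the product of their
codomains. So Theorem~\ref{inserter-thm} applies to $\sD$, which is
the inserter of $(F_t)_{t\in T}$ and $(G_t)_{t\in T}$. In particular $U$
is admissible. Therefore Theorem~\ref{equifier-thm} applies to $\sE$,
which is the equifier of
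$(\alpha_r),(\beta_r)\colon(F_rU)_{r\in R}\rarrow(G_rU)_{r\in R}$.
\end{proof}

In the applications, the two sides of an equation are composites of
operations, of images of operations under given functors, and of
components of given natural transformations. Such composites are natural
on~$\sD$.

\section{Pseudopullback}

Let $\sA$, $\sB$, and $\sC$ be $\kappa$-accessible categories with
colimits of $\lambda$-indexed chains, and let
$\Theta_\sA\colon\sA\rarrow\sC$ and $\Theta_\sB\colon\sB\rarrow\sC$ be
admissible functors. Their \emph{pseudopullback} is the category of
pairs $(A,B)\in\sA\times\sB$ equipped with an isomorphism
$\theta\colon\Theta_\sA(A)\rarrow\Theta_\sB(B)$.
We recover~\cite[Corollary~5.1]{Pos}.

\begin{cor}
The pseudopullback is $\kappa$-accessible. An object $(A,B,\theta)$ is
$\kappa$-presentable if and only if $A\in\sA_{<\kappa}$ and
$B\in\sB_{<\kappa}$.
\end{cor}

\begin{proof}
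Apply Corollary~\ref{general-cor} to $\sA\times\sB$, with two operations
$\theta\colon\Theta_\sA(A)\rarrow\Theta_\sB(B)$ and
$\theta'\colon\Theta_\sB(B)\rarrow\Theta_\sA(A)$ and two equations
$\theta'\theta=\id$ and $\theta\theta'=\id$.
\end{proof}

\section{Diagram Categories}

Let $\sK$ be a $\kappa$-accessible category with colimits of
$\lambda$-indexed chains. The two theorems of this section
are~\cite[Theorems~6.1 and~6.2]{Pos}.

\begin{thm}\label{diagram-thm}
For every $\kappa$-small category\/ $\sC$, the category\/
$\Fun(\sC,\sK)$ is $\kappa$-accessible, with\/
$\Fun(\sC,\sK)_{<\kappa}=\Fun(\sC,\sK_{<\kappa})$.
\end{thm}

\begin{proof}
A functor $\sC\rarrow\sK$ is a family of objects $(K_c)_{c\in\sC}$ with
an operation $\phi_f\colon K_c\rarrow K_d$ for each morphism
$f\colon c\rarrow d$, subject to the equations $\phi_{\id_c}=\id$ and
$\phi_{gf}=\phi_g\phi_f$. Natural transformations are the families of
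morphisms commuting with the operations. There are fewer than $\kappa$
objects, operations, and equations. All sources and targets are
projections $\prod_c\sK\rarrow\sK$, which are admissible by
Proposition~\ref{product-prop}. So Corollary~\ref{general-cor} applies.
\end{proof}

Let $k$ be a commutative ring. A $k$-linear category $\sA$ is
\emph{$\kappa$-presented} if it is the quotient of the $k$-linear path
category of a quiver with fewer than $\kappa$ vertices and arrows by
an ideal generated by fewer than $\kappa$ relations. Here a relation is
a $k$-linear combination of parallel paths. We write $\Fun_k$ for
categories of $k$-linear functors.

\begin{thm}
If\/ $\sK$ is $k$-linear and\/ $\sA$ is $\kappa$-presented, then\/
$\Fun_k(\sA,\sK)$ is $\kappa$-accessible, with\/
$\Fun_k(\sA,\sK)_{<\kappa}=\Fun_k(\sA,\sK_{<\kappa})$.
\end{thm}

\begin{proof}
Apply Corollary~\ref{general-cor} with one copy of $\sK$ for each
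vertex, one operation for each arrow, and one equation for each
relation. The equation says that the corresponding linear combination of
composites of operations is zero. Both its sides are natural, because
composition in $\sK$ is bilinear.
\end{proof}

\section{Lax Limits, Oplax Limits, and Weighted Pseudolimits}

Let $\Gamma$ be a $2$-category with fewer than $\kappa$ objects,
$1$-cells, and $2$-cells. Let $H$ be a $2$-functor from $\Gamma$ to
categories such that every $H(\gamma)$ is $\kappa$-accessible and has
colimits of $\lambda$-indexed chains. In the formulas below,
$a,a'\colon\gamma\rarrow\delta$ and $b\colon\delta\rarrow\epsilon$ range
over the $1$-cells of $\Gamma$, and $t\colon a\Rightarrow a'$ ranges over
its $2$-cells.

An object of the \emph{oplax limit} of $H$ is a family of objects
$M_\gamma\in H(\gamma)$ with morphisms
$m_a\colon M_\delta\rarrow H(a)(M_\gamma)$ satisfying
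\begin{equation}\label{oplax}
 m_{\id}=\id,\qquad m_{ba}=H(b)(m_a)\circ m_b,\qquad
 m_{a'}=H(t)_{M_\gamma}\circ m_a.
\end{equation}
An object of the \emph{lax limit} is a family of objects
$L_\gamma\in H(\gamma)$ with morphisms
$l_a\colon H(a)(L_\gamma)\rarrow L_\delta$ satisfying
\begin{equation}\label{lax}
 l_{\id}=\id,\qquad l_{ba}=l_b\circ H(b)(l_a),\qquad
 l_a=l_{a'}\circ H(t)_{L_\gamma}.
\end{equation}

Let $W$ be a $2$-functor from $\Gamma$ to $\kappa$-small categories.
An object of the \emph{weighted pseudolimit} $\{W,H\}_p$ is
a pseudonatural transformation $W\rarrow H$. It consists of functors
$E_\gamma\colon W(\gamma)\rarrow H(\gamma)$ and isomorphisms
$e_{a,w}\colon H(a)(E_\gamma(w))\rarrow E_\delta(W(a)(w))$, natural in
$w\in W(\gamma)$, satisfying
\begin{equation}\label{pseudo}
\begin{gathered}
 e_{\id,w}=\id,\qquad e_{ba,w}=e_{b,W(a)(w)}\circ H(b)(e_{a,w}),\\
 E_\delta(W(t)_w)\circ e_{a,w}=e_{a',w}\circ H(t)_{E_\gamma(w)}.
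\end{gathered}
\end{equation}
The \emph{conical pseudolimit} is the case when every $W(\gamma)$ is
the terminal category.

We call $M_\gamma$, $L_\gamma$, and $E_\gamma(w)$ the \emph{components}
of the respective objects. In all three categories, a morphism is
a family of morphisms between the components that commutes with
the structure morphisms. The following statement
contains~\cite[Theorems~8.1--8.3 and~9.1]{Pos}.

\begin{thm}
Let\/ $\sE$ be one of the following categories:
\begin{itemize}
\item[(a)] the oplax limit of $H$, where all $H(a)$ preserve
$\kappa$-directed colimits;
\item[(b)] the lax limit of $H$, where all $H(a)$ are admissible;
\item[(c)] the weighted pseudolimit $\{W,H\}_p$, where all $H(a)$ are
admissible.
\end{itemize}
Then\/ $\sE$ is a $\kappa$-accessible category with colimits of
$\lambda$-indexed chains, and the component functors are admissible.
An object of\/ $\sE$ is $\kappa$-presentable if and only if all its
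components are.
\end{thm}

\begin{proof}
We apply Corollary~\ref{general-cor}. In case~(a), the operations are
the $m_a$ and the equations are~\eqref{oplax}. Every source is
a projection of $\prod_\gamma H(\gamma)$, and every target is
a projection followed by some $H(a)$. In case~(b), the operations are
the $l_a$ and the equations are~\eqref{lax}.

In case~(c), take one factor $H(\gamma)$ for every pair $(\gamma,w)$
with $w\in W(\gamma)$. The operations are the morphisms $E_\gamma(v)$
for all morphisms $v$ of $W(\gamma)$, the morphisms $e_{a,w}$, and
morphisms $e'_{a,w}$ in the opposite direction. The equations say that
each $E_\gamma$ is a functor, that $e_{a,w}$ is natural in~$w$, that
$e'_{a,w}$ is inverse to $e_{a,w}$, and that~\eqref{pseudo} holds.

In cases (b) and~(c), every source and every target is a projection
followed by some $H(a)$, possibly an identity, and so is admissible.
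In all cases there are fewer than $\kappa$ factors, operations, and
equations, because $\kappa$ is regular.
\end{proof}

\end{document}
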